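\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[top=3cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\Z{{\mathbb{Z}}}
\def\P{{\mathbb P}}
\def\I{{\mathcal I}}
\def\V{{\mathcal V}}
\def\capa{{\mathrm{cap}}}
\def\Esc{{\mathrm{Esc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of uniqueness for the vacant set]{A short proof of uniqueness for the vacant set of random interlacements on amenable transient graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mu and Sapozhnikov that the vacant set of random interlacements on a vertex-transitive amenable transient graph has at most one infinite connected component. Their proof rests on the connectedness theorem of Teixeira and Tykesson and on a strengthening of it. We replace both by a count of the edges in a finite forest.
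\end{abstract}

\maketitle

\section{Introduction}

Random interlacements, constructed by Sznitman \cite{Sznitman} on $\Z^d$, $d\geq3$, and by Teixeira \cite{Teixeira-RI} on general transient graphs, are a Poisson cloud of doubly infinite random walk paths. The vertices missed by all the paths form a percolation model with long-range dependence. This note is about the number of its infinite connected components.

\smallskip

Throughout, $G=(V,E)$ is a connected locally finite graph with three properties. It is \emph{vertex-transitive}: its automorphisms act transitively on $V$. It is \emph{transient} for the simple random walk. It is \emph{amenable}:
\[
\inf\big\{|\partial\Lambda|/|\Lambda|\,:\,\Lambda\subset V\text{ finite and non-empty}\big\}=0,
\]
where $\partial\Lambda$ consists of the vertices of $\Lambda$ with a neighbor outside $\Lambda$.

For $u>0$, we write $\I^u$ for the set of vertices visited by the cloud of intensity $u$ and $\V^u=V\setminus\I^u$ for the \emph{vacant set}; see Section~\ref{sec:RI} for the definitions. The law of $\I^u$ is determined by
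\begin{equation}\label{eq:void}
\P[\I^u\cap K=\emptyset]=e^{-u\,\capa(K)},\qquad K\subset V\text{ finite}.
\end{equation}
We give a new proof of the following result of Mu and Sapozhnikov \cite{MS}.

\begin{theorem}\label{thm:main}
Let $G$ be a vertex-transitive amenable transient graph and let $u>0$. Then either $\V^u$ almost surely has no infinite connected component, or it almost surely has exactly one.
\end{theorem}

The classical arguments of Newman and Schulman \cite{NS} and Burton and Keane \cite{BK} merge infinite components by opening a finite set $K$. For $\V^u$ this is delicate, because a trajectory through $K$ cannot be cut: it needs a detour, and the detour must not damage the components to be merged. On $\Z^d$, Teixeira \cite{Teixeira-U} built detours by hand from the geometry of the lattice. The idea of \cite{MS}, which we keep, is to run the detours through vertices that are occupied already. Finding such detours is the main part of the problem, and in \cite{MS} it takes two steps. The first is the theorem of Teixeira and Tykesson \cite{TT} that $\I^u$ is connected for every $u$. Its proof is a Burton--Keane argument in its own right, with separate constructions to exclude finitely many and infinitely many components. The second step strengthens this theorem to connectedness outside $K$, by splitting off an interlacement of small intensity.

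\smallskip

Our proof needs neither step. We observe that on average at most $u|\partial\Lambda|$ trajectories visit a finite set $\Lambda$, and so a spanning forest of their intersection graph has few edges. Whenever a trajectory pays its \emph{first} or \emph{last} visit to a component formed by the other trajectories, and does so in $\Lambda$, the visit can be charged to an edge of this forest. By amenability such visits have density zero, and by invariance they do not occur at all (Lemma~\ref{l:return}). Thus a trajectory that touches a component once is in it both in the remote past and in the remote future, and the component supplies the detour.

We also avoid estimating the cost of any particular rerouting. Lemma~\ref{l:modification} says that an almost sure property holds simultaneously for all finite modifications of the cloud, so that the surgery becomes deterministic. This lemma is a convenient form of the absolute continuity behind the path surgery in \cite{Sznitman,Teixeira-U,Rodriguez,MS}. Once the detours are available, we finish, as \cite{MS} does, with the arguments of \cite{NS,BK}. The only result on random interlacements that we use without proof is the construction of the model.

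\smallskip

Section~\ref{sec:RI} defines the model and proves the zero--one law and the lemma on modifications. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Random interlacements}\label{sec:RI}

Let $\Delta$ be the degree of $G$ and $d$ the graph distance. Let $\mathsf P_x$ be the law of the simple random walk $(X_n)_{n\geq0}$ started at $x$, and $p_n(x,y)=\mathsf P_x[X_n=y]$. For finite $K\subset V$ and $x\in K$, put
\[
\Esc_K=\{X_n\notin K\text{ for all }n\geq1\},\qquad
e_K(x)=\mathsf P_x[\Esc_K],\qquad
\capa(K)=\sum_{x\in K}e_K(x).
\]
By transience, $\capa(K)>0$ if $K\neq\emptyset$. Since $e_K$ vanishes off $\partial K$,
\begin{equation}\label{eq:cap}
\capa(K)\leq|\partial K|.
\end{equation}

\subsection{The point process of trajectories}

A \emph{trajectory} is a nearest neighbor path $w:\Z\to V$ that visits each vertex finitely often, considered up to time shift. By \cite[Theorem~2.1]{Teixeira-RI}, there is a unique $\sigma$-finite measure $\nu$ on trajectories with the following property. If $K$ is finite and the trajectories that visit $K$ are parametrized to enter it first at time $0$, then for $x\in K$ and measurable sets of paths $A,A'$,
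\begin{multline}\label{eq:nu}
\nu\big[w\text{ visits }K,\ w(0)=x,\ (w(-n))_{n\geq0}\in A,\ (w(n))_{n\geq0}\in A'\big]\\
=\mathsf P_x[A\cap\Esc_K]\,\mathsf P_x[A'].
\end{multline}
(We normalize as in \cite{MS}. An additional factor $\Delta$ would only rescale $u$.)

Fix $u>0$ and let $\omega$ be a Poisson point process with intensity $u\nu$. We regard $\omega$ as a countable collection of trajectories, counted with multiplicity. For any such collection, let $\I(\omega)$ be the set of vertices that it visits, and let $\V(\omega)=V\setminus\I(\omega)$. By definition, $\I^u=\I(\omega)$ and $\V^u=\V(\omega)$.

The number $N_K$ of trajectories of $\omega$ that visit a finite set $K$ is Poisson with mean $u\,\capa(K)$, which gives \eqref{eq:void}. By the uniqueness of $\nu$, the law of $\omega$ is invariant under the automorphisms of $G$. The next lemma is well known \cite{Sznitman,TT}; we include the proof for completeness.

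\begin{lemma}\label{l:01}
Every automorphism-invariant event determined by $\I^u$ has probability $0$ or $1$.
\end{lemma}

\begin{proof}
Fix $o\in V$. By the symmetry of $p_n$, the Cauchy--Schwarz inequality and transitivity,
$p_n(x,y)\leq p_{2\lfloor n/2\rfloor}(o,o)+p_{2\lceil n/2\rceil}(o,o)$, and this bound is summable in $n$. As $p_n(x,y)=0$ for $n<d(x,y)$, the probability that the walk from $x$ ever visits $y$ tends to $0$ as $d(x,y)\to\infty$. Hence, if $\varphi_j$ are automorphisms with $d(o,\varphi_jo)\to\infty$, then $\capa(K\cup\varphi_jL)\to\capa(K)+\capa(L)$ for all finite $K,L$. By \eqref{eq:void}, the events $\{\I^u\cap K=\emptyset\}$ and $\{\I^u\cap\varphi_jL=\emptyset\}$ are asymptotically independent. By inclusion--exclusion and approximation, $\P[A\cap\varphi_jA]\to\P[A]^2$ for every event $A$ determined by $\I^u$, and the claim follows.
\end{proof}

\subsection{Finite modifications}

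\begin{definition}
A \emph{modification} of $\omega$ is a collection obtained from $\omega$ by deleting finitely many trajectories and, in finitely many of the others, replacing a finite segment (possibly of length $0$) by a finite path with the same endpoints.
\end{definition}

\begin{lemma}\label{l:modification}
If $\P[\omega\in\mathcal G]=1$, then almost surely every modification of $\omega$ is in $\mathcal G$.
\end{lemma}

\begin{proof}
Let $L\subset V$ be finite and non-empty. Cut each trajectory that visits $L$ at its first and last visits to $L$ into a \emph{past} (read backwards), a \emph{bridge} and a \emph{future}. If $\sigma$ is a path of length $m$ from $x\in L$ to $y\in L$, then \eqref{eq:nu} and the Markov property give
\[
\nu[\text{past}\in A,\ \text{bridge}=\sigma,\ \text{future}\in A']
=\mathsf P_x[A\cap\Esc_L]\,\Delta^{-m}\,\mathsf P_y[A'\cap\Esc_L].
\]
Let $S$ be the list of the $N_L$ bridges of $\omega$, in uniformly random order. It takes countably many values, and the formula shows two things.
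\begin{itemize}
\item[(a)] A finite list $s$ of paths with endpoints in $L$ has $\P[S=s]>0$ if and only if $e_L$ is positive at all these endpoints.
\item[(b)] Given $S=s$, we obtain $\omega$ by attaching independent walks conditioned on $\Esc_L$ to both ends of each path in $s$, and adding the independent Poisson process of the trajectories that avoid $L$.
\end{itemize}
Suppose that $\P[S=s]>0$. Let $R$ be an operation that deletes some entries of $s$ and replaces the others by given finite paths with the same endpoints. On $\{S=s\}$, let $R\omega$ be the result of deleting the corresponding trajectories and replacing the corresponding bridges. By (a), $\P[S=Rs]>0$. By (b), the law of $R\omega$ given $S=s$ is the law of $\omega$ given $S=Rs$. Therefore $\P[S=s,\ R\omega\notin\mathcal G]=0$.

There are only countably many triples $(L,s,R)$. Every modification of $\omega$ has the form $R\omega$, as soon as $L$ meets the deleted trajectories and contains all the removed and inserted segments. This proves the lemma.
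\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Lemma~\ref{l:01}, the number $N$ of infinite components of $\V^u$ is almost surely equal to a constant. In Section~\ref{sec:detours} we show that any finite set can be vacated by a modification that occupies no new vertex. We then exclude $2\leq N<\infty$ in Section~\ref{sec:finite} and $N=\infty$ in Section~\ref{sec:infinite}.

\subsection{Detours around a finite set}\label{sec:detours}

The following lemma is the new ingredient of the proof.

\begin{lemma}\label{l:return}
Almost surely, for every $w\in\omega$ and every connected component $C$ of $\I(\omega\setminus\{w\})$, the set $\{n\in\Z:w(n)\in C\}$ is either empty or unbounded in both directions.
\end{lemma}

\begin{proof}
Call a vertex $x$ \emph{extreme} if, for some such pair $(w,C)$, the first or the last visit of $w$ to $C$ exists and takes place at $x$. By invariance, $q=\P[x\text{ is extreme}]$ does not depend on $x$. We have to show that $q=0$.

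Let $\Lambda\subset V$ be finite. Form a graph on the $N_\Lambda$ trajectories that visit $\Lambda$ by joining two of them if they intersect. Choose a spanning tree in each component of this graph, and call the resulting forest $\mathcal T$.

Suppose that $w$ visits $C$ at a vertex of $\Lambda$. This vertex lies on another trajectory $w'$, which is contained in $C$. Follow the path in $\mathcal T$ from $w'$ to $w$. Consecutive trajectories on it intersect, so all those before $w$ are contained in $C$. In particular, $C$ contains a neighbor of $w$ in $\mathcal T$. For a given $w$ the sets $C$ are disjoint, and so $w$ visits at most $\deg_{\mathcal T}(w)$ of them in $\Lambda$.

Each pair $(w,C)$ accounts for at most two extreme vertices. Hence $\Lambda$ contains at most $2\sum_w\deg_{\mathcal T}(w)\leq4N_\Lambda$ extreme vertices. Taking expectations and using \eqref{eq:cap}, we get
\[
q\,|\Lambda|\leq4u\,\capa(\Lambda)\leq4u\,|\partial\Lambda|.
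\]
Since $G$ is amenable, $q=0$.
\end{proof}

\begin{proposition}\label{prop:vacate}
Almost surely, for every finite $K\subset V$ there are a modification $\omega'$ of $\omega$ and a finite set $K'\supseteq K$ such that $\V(\omega')=\V(\omega)\cup K'$.
\end{proposition}

\begin{proof}
By \eqref{eq:void} and Lemma~\ref{l:01}, $\omega$ is almost surely non-empty. By Lemma~\ref{l:modification}, we may thus assume that every modification of $\omega$ is non-empty and has the property in Lemma~\ref{l:return}.

The trajectories that avoid $K$ form a modification $\omega_0$ of $\omega$. Pick a connected component $C$ of the non-empty set $\I(\omega_0)$, and note that $C\subseteq\I(\omega)\setminus K$.

Let $w\in\omega$ visit $K$. Insert in $w$ a finite closed path that visits $C$, and call the result $\widetilde w$. Since $\omega_0\cup\{\widetilde w\}$ is a modification of $\omega$, the visits of $\widetilde w$ to $C$ are unbounded in both directions of time. Then so are the visits of $w$ to $C$. We can therefore choose times $a<b$ with $w(a),w(b)\in C$ such that all visits of $w$ to $K$ lie between them. Replace the segment of $w$ between $a$ and $b$ by a path in $C$.

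Doing this for each of the finitely many trajectories that visit $K$, we obtain a modification $\omega'$ with $\I(\omega')\subseteq\I(\omega)\setminus K$. The set $\I(\omega)\setminus\I(\omega')$ is covered by the removed segments, so it is finite. Take $K'$ to be its union with $K$.
\end{proof}

\begin{remark}
Inserting a closed path in the same way shows that almost surely each trajectory meets every component formed by the others. So the connectedness of $\I^u$ \cite[Theorem~3.3]{TT} comes out as a by-product.
\end{remark}

\subsection{Excluding finitely many infinite components}\label{sec:finite}

\begin{proposition}\label{prop:finite}
If $2\leq k<\infty$, then $\P[N=k]=0$.
\end{proposition}

\begin{proof}
Otherwise $N=k$ almost surely. By Lemma~\ref{l:modification}, there is an $\omega$ as in Proposition~\ref{prop:vacate} such that $\omega$ and all its modifications have exactly $k$ infinite vacant components. Choose a finite connected set $K$ that meets all infinite components of $\V(\omega)$, and take $\omega'$ and $K'$ from Proposition~\ref{prop:vacate}. Since $K'$ is finite and $G$ is locally finite, each infinite component of $\V(\omega')$ contains an infinite component of $\V(\omega)$, and hence meets $K$. But $K$ is a connected subset of $\V(\omega')$. So $\V(\omega')$ has only one infinite component, a contradiction.
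\end{proof}

\subsection{Excluding infinitely many infinite components}\label{sec:infinite}

\begin{definition}
A finite non-empty connected set $D\subset V$ is a \emph{trifurcation} if it lies in a component $\mathcal C$ of the vacant set such that $\mathcal C\setminus D$ has at least three infinite components.
\end{definition}

The next lemma is the counting argument of Burton and Keane \cite{BK}, in its familiar spanning forest form. It uses only invariance and amenability.

\begin{lemma}\label{l:BK}
Almost surely there is no trifurcation.
\end{lemma}

\begin{proof}
There are countably many candidates, so it suffices to fix $D$ and show that $p=\P[D\text{ is a trifurcation}]$ vanishes. Let $r$ be the diameter of $D$ and $b$ the number of vertices in a ball of radius $r$. Given a finite $\Lambda\subset V$, let $D_1,\dots,D_m$ be a maximal family of disjoint images of $D$ under automorphisms, all contained in $\Lambda\setminus\partial\Lambda$. Each $x\in\Lambda$ lies in some image of $D$. By maximality and connectedness, this image meets $\partial\Lambda$ or one of the $D_i$. Thus
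\begin{equation}\label{eq:packing}
|\Lambda|\leq b\,\big(|\partial\Lambda|+m|D|\big).
\end{equation}

In the graph induced on $\V^u\cap\Lambda$, contract each $D_i$ that is a trifurcation to a single vertex, and call the result $H$. Let $D_i$ be a trifurcation of a component $\mathcal C$. Three infinite components of $\mathcal C\setminus D_i$ each contain a path in $\Lambda$ from a neighbor of $D_i$ to $\partial\Lambda$. So in $H$, the vertex $D_i$ is connected to three vertices of $\partial\Lambda$ and separates them from each other.

Take a minimal subgraph of $H$ that connects all pairs of vertices of $\partial\Lambda$ that are connected in $H$. It is a forest, its leaves lie in $\partial\Lambda$, and each contracted $D_i$ has degree at least $3$ in it. A finite forest has no more vertices of degree at least $3$ than leaves. Hence at most $|\partial\Lambda|$ of the $D_i$ are trifurcations, and taking expectations gives $pm\leq|\partial\Lambda|$. By \eqref{eq:packing}, $p|\Lambda|\leq b(1+|D|)\,|\partial\Lambda|$, and amenability forces $p=0$.
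\end{proof}

\begin{proposition}\label{prop:infinite}
$\P[N=\infty]=0$.
\end{proposition}

\begin{proof}
Otherwise, by Lemmas~\ref{l:modification} and~\ref{l:BK}, there is an $\omega$ as in Proposition~\ref{prop:vacate} such that $\V(\omega)$ has three distinct infinite components $\mathcal C_1,\mathcal C_2,\mathcal C_3$ and no modification of $\omega$ has a trifurcation. Choose a finite connected set $K$ that meets all three, and take $\omega'$ and $K'$ from Proposition~\ref{prop:vacate}. The component $\mathcal C$ of $\V(\omega')$ that contains $K$ also contains $\mathcal C_1,\mathcal C_2,\mathcal C_3$.

Let $D\subset\mathcal C$ be a finite connected set containing $K'\cap\mathcal C$. Each $\mathcal C_i\setminus D$ has an infinite component. Since $\mathcal C\setminus D\subseteq\V(\omega)$, no path in $\mathcal C\setminus D$ joins two different $\mathcal C_i$. So $D$ is a trifurcation for $\omega'$, a contradiction.
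\end{proof}

By Propositions~\ref{prop:finite} and~\ref{prop:infinite}, the almost sure value of $N$ is $0$ or $1$. This proves Theorem~\ref{thm:main}.\qed

\end{document}
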